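\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\NZ}{\mathrm{NZ}}

\title{A Short Proof of the Robust Version of Heged\H{u}s's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a field of characteristic $p>0$ and let $q$ be a power of $p$. The robust version of Heged\H{u}s's lemma, due to Srinivasan, says that a polynomial over $\F$ must have degree $\Omega(q)$ if it is zero on almost all Boolean points of Hamming weight $k$ and non-zero on a noticeable fraction of those of weight $k+q$. The original proof rests on a theorem of Nie and Wang about finite-degree closures.

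We give a short proof from first principles. It covers every such field and the full range of parameters, and gives the explicit degree bound $q/2$. The main step is a dimension count: in a cube of the right dimension, a polynomial has no more non-zeros of weight $w$ than it has of weights $w-q,w-2q,\ldots$ together. The lemma follows by averaging this inequality over subcubes.
\end{abstract}

\section{Introduction}

Many uses of the Polynomial Method in complexity theory and combinatorics come down to showing that a polynomial of low degree cannot tell two sets of points apart. In this paper, the two sets are layers of the Boolean cube. We write $\{0,1\}^n_j$ for the layer of points of Hamming weight $j$.

In characteristic $0$, a linear polynomial separates any two layers. In characteristic $p$, the degree that is needed depends on the distance between them, as Heged\H{u}s~\cite{Hegedus} showed. We give his result in the form recorded in~\cite[Lemma 1.1]{Sri}.

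\begin{lemma}[Heged\H{u}s's lemma]\label{lem:Hegedus}
Let $\F$ have characteristic $p>0$, let $q$ be a power of $p$, and let $q\le k\le n-q$. A polynomial in $\F[x_1,\ldots,x_n]$ of degree less than $q$ that is zero throughout $\{0,1\}^n_k$ is zero throughout $\{0,1\}^n_{k+q}$.
\end{lemma}

This lemma underlies lower bounds for Galvin's problem on set systems~\cite{Hegedus}, for syntactically multilinear circuits~\cite{AKV}, and for depth-$2$ threshold circuits~\cite{HRRY}. Srinivasan~\cite{Sri} proved a robust version, in which the polynomial may be non-zero on a small part of $\{0,1\}^n_k$.

\paragraph{Main Result.} We give a simpler proof of Srinivasan's lemma.

\begin{lemma}[Main Result (Informal)]
Let $\F$ and $q$ be as above, let $100q<k<n-100q$, and put $\ell=q^2/\min\{k,n-k\}$. Let $C$ be a large absolute constant. If $P$ is non-zero on at most an $e^{-C(\ell+1)}$ fraction of $\{0,1\}^n_k$ and on at least an $e^{-\ell/C}$ fraction of $\{0,1\}^n_{k+q}$, then $\deg(P)\ge q/2$.
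\end{lemma}

The formal statement is Lemma~\ref{lem:main}. Its hypotheses are exactly those of~\cite[Lemma 3.1]{Sri}, constants included. Its conclusion has $q/2$ in place of $\Omega(q)$.

\begin{remark}
We compare the proof with the two closest arguments that we know.
\begin{enumerate}
\item The proof in~\cite{Sri} first treats the case $k+q=\lfloor n/2\rfloor$ and $q\ge 10\sqrt n$. This uses a low-degree representation of periodic functions, interpolation on Hamming balls, two-sided estimates for binomial coefficients and, crucially, the bound of Nie and Wang~\cite{NW} on the size of finite-degree closures. The general case then needs a case analysis, an error-reduction procedure, and two random restrictions, each fixed using Markov's inequality.

The proof below uses the identity $(1-z)^q=1-z^q$, one homogeneous linear system, and one expectation. It treats small and large $q$ together and relies on no outside theorem.

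\item Byramji, Dahiya and Lovett~\cite[Theorem 11]{BDL} recently proved a related bound over $\F_2$, using the ballot monomial bases of Heged\H{u}s and R\'onyai~\cite{HR}. For $n=2k+q$ and $1\le d\le\min\{k,q-1\}$, they show that a polynomial of degree at most $d$ makes at least $\binom{n}{k-d}$ errors in computing the function that is $0$ on $\{0,1\}^n_k$ and $1$ on $\{0,1\}^n_{k+q}$. This gives a tight correlation bound for Majority, which we do not recover. As it bounds only the \emph{total} error on the two layers, it does not directly give Lemma~\ref{lem:main}, where $P$ may vanish on nearly all of the second layer.
\end{enumerate}
\end{remark}

\paragraph{Applications.} In~\cite{Sri}, the robust lemma is applied to the coin problem, to the probabilistic degree of symmetric functions, and to a robust form of Galvin's problem. The first two applications use a variant for the middle layer, with different constants. We recover this variant in Section~\ref{sec:apps}, and the extension to gaps that are not powers of $p$ in Section~\ref{sec:extension}.

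\paragraph{Proof Outline.} We multiply $P$ by a polynomial $Q$ that vanishes at the unwanted non-zeros of $P$. This is the dual form~\cite{ABFR,KS} of Smolensky's method~\cite{Smolensky}. As in~\cite{Sri}, only the layers of weights $k,k-q,k-2q,\ldots$ need to be cleared. The difficulty is that $Q$ might also vanish at every non-zero of $P$ of weight $k+q$. Ruling this out is the job of the Nie--Wang theorem in~\cite{Sri}.

We avoid the difficulty by choosing $Q$ from a smaller space. The space has one basis element for each non-zero $a$ of $P$ on the upper layer, and the coefficient of that element is $Q(a)$. Hence \emph{every} non-zero $Q$ in the space is non-zero at one of these points. The degree of $Q$ is at most the number of zeros in $a$. This is small enough if the upper layer lies $(q+\deg(P))/2$ above the middle of the cube, so we place it there.

The outcome is an inequality that is \emph{linear} in the numbers of non-zeros. We move the layers into position by a random restriction, as in~\cite{Sri}, but linearity lets us simply take expectations. The dimension of the subcube is a free parameter, and choosing it to be $O(q^2)$ removes the need for error reduction.

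\section{Preliminaries}

Throughout, $\F$ is a field of characteristic $p>0$. Except in Section~\ref{sec:extension}, $q$ is a power of $p$. For $P\in\F[x_1,\ldots,x_n]$ and $0\le j\le n$, put
\[
\NZ_j(P)=\{a\in\{0,1\}^n_j : P(a)\ne 0\},\qquad \psi_j(P)=|\NZ_j(P)|\Big/\binom nj .
\]
For $j<0$, we set $\NZ_j(P)=\emptyset$ and $\binom nj=0$. We write $|a|$ for the Hamming weight of $a$, and $b\le a$ if $b_i\le a_i$ for all $i$.

\paragraph{A summation identity.} The characteristic enters the proof only through the next lemma. The binomial congruence behind it is classical (see~\cite{Weisman} for stronger ones). The case $p=2$, $|a|<2q$ appears in the proof of~\cite[Lemma 9]{BDL}.

\begin{lemma}\label{lem:identity}
Let $a\in\{0,1\}^m$, and let $R\in\F[x_1,\ldots,x_m]$ have degree at most $|a|-q$. Then
\[
\sum_{\substack{b\le a\\ |b|\equiv|a| \ (\mathrm{mod}\ q)}}(-1)^{|a|-|b|}R(b)=0 .
\]
In particular, if $R$ vanishes on the layers of weights $|a|-q,|a|-2q,\ldots$, then $R(a)=0$.
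\end{lemma}

\begin{proof}
By linearity, we may take $R$ to be a monomial. If it contains a variable $x_i$ with $a_i=0$, every term is zero. Otherwise, let $N\ge q$ be the number of ones of $a$ whose variables do not occur in $R$. The points $b\le a$ with $R(b)=1$ are obtained by turning some of these $N$ ones into zeros, so the sum equals $\sum_{j:\, q\mid j}(-1)^j\binom Nj$. This is the constant term of the remainder of $(1-z)^N$ modulo $1-z^q$. The remainder is zero, because $1-z^q=(1-z)^q$ in $\F[z]$.
\end{proof}

\section{The Main Lemma}

We now state the robust lemma formally.

\begin{lemma}[The robust Heged\H{u}s lemma]\label{lem:main}
Let $100q<k<n-100q$ and $K\in\{k+q,k-q\}$. Put $\alpha=\min\{k/n,1-k/n\}$ and $\delta=q/n$. If $P\in\F[x_1,\ldots,x_n]$ satisfies
\[
\psi_k(P)\le\min\{e^{-100\delta^2n/\alpha},1/1000\}
\qquad\text{and}\qquad
\psi_K(P)\ge e^{-\delta^2n/(100\alpha)},
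\]
then $\deg(P)\ge q/2$.
\end{lemma}

We first compare layers that are in a special position in the cube, and then average to handle all positions.

\subsection{A special case}

\begin{lemma}\label{lem:count}
Let $s,d\ge0$ be integers, and put $w=s+q+d$ and $m=w+s$. Every $P\in\F[x_1,\ldots,x_m]$ of degree at most $d$ satisfies
\[
|\NZ_w(P)|\le\sum_{i\ge1}|\NZ_{w-iq}(P)| .
\]
\end{lemma}

\begin{proof}
Let $A=\NZ_w(P)$ and $B=\bigcup_{i\ge1}\NZ_{w-iq}(P)$, and suppose that $|A|>|B|$. Consider the polynomials
\[
Q(x)=\sum_{a\in A}c_a\prod_{j:\,a_j=0}(1-x_j),\qquad c_a\in\F .
\]
They have degree at most $m-w=s$. The product indexed by $a$ is $1$ at $a$ and $0$ at every other point of weight $w$, so $Q(a)=c_a$ for all $a\in A$.

Asking that $Q$ vanish on $B$ imposes $|B|$ homogeneous linear equations on $|A|$ unknowns. So there is a solution with $c_a\neq0$ for some $a\in A$. The product $R=PQ$ then has degree at most $s+d=w-q$ and vanishes on the layers of weights $w-q,w-2q,\ldots$. But $R(a)=P(a)c_a\ne0$, contradicting Lemma~\ref{lem:identity}.
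\end{proof}

\subsection{The General Case}

Averaging Lemma~\ref{lem:count} over subcubes gives the following.

\begin{lemma}\label{lem:average}
Let $s\ge1$ and $d\ge0$ be integers with $s+d\le k$ and $s+q\le n-k$, and put $\rho=s/(s+q+d)$. Every $P\in\F[x_1,\ldots,x_n]$ of degree at most $d$ satisfies
\[
\psi_{k+q}(P)\le\rho^{-d}\,\psi_k(P)+\sum_{i\ge1}\rho^{iq-d}.
\]
\end{lemma}

\begin{proof}
Order the variables uniformly at random. Set the first $k-s-d$ of them to $1$ and the next $n-k-s-q$ to $0$. This leaves a random polynomial $\bm P'$ of degree at most $d$ in $m=2s+q+d$ variables. By symmetry, a uniformly random assignment of weight $j$ to these variables gives a uniformly random point of weight $j+k-s-d$ in $\{0,1\}^n$. Hence
\[
\mathbf E\,|\NZ_j(\bm P')|=\binom mj\,\psi_{j+k-s-d}(P)\qquad(0\le j\le m).
\]
Apply Lemma~\ref{lem:count} to $\bm P'$ and take expectations. Since $\binom m{s+q+d}=\binom ms$ and every $\psi_j(P)$ is at most $1$, we get
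\begin{equation}\label{eq:avg}
\binom ms\psi_{k+q}(P)\le\binom m{s+d}\psi_k(P)+\sum_{i\ge1}\binom m{s+d-iq}.
\end{equation}
The ratio $\binom m{j+1}/\binom mj=\frac{m-j}{j+1}$ is at least $\frac{m-s}{s}=1/\rho$ for $j<s$, and at most $1/\rho$ for $j\ge s$. Therefore $\binom mj\le\rho^{s-j}\binom ms$ for all $j$. Dividing (\ref{eq:avg}) by $\binom ms$ proves the lemma.
\end{proof}

It remains to choose $s$. For $d\le q$, the inequality $1+x\le e^x$ gives
\begin{equation}\label{eq:rho}
\rho^{-d}\le\exp\Big(\frac{d(q+d)}{s}\Big),\qquad
\rho^{q-d}\le\exp\Big(-\frac{q^2-d^2}{s+q+d}\Big).
\end{equation}

\begin{corollary}\label{cor:linear}
Let $3q\le k\le n-3q$ and $K\in\{k+q,k-q\}$, and put $L=\max\{1,\,q^2/\min\{k,n-k\}\}$. Every $P\in\F[x_1,\ldots,x_n]$ of degree less than $q/2$ satisfies
\begin{equation}\label{eq:linear}
\psi_K(P)\le e^{5L}\,\psi_k(P)+1.6\,e^{-L}.
\end{equation}
\end{corollary}

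\begin{proof}
Replacing each $x_i$ by $1-x_i$ and $k$ by $n-k$ if necessary, we may assume that $K=k+q$. The claim is trivial for constant $P$. So let $d=\deg(P)$ satisfy $1\le d\le(q-1)/2$, which forces $q\ge3$.

Put $M=q^2/L=\min\{q^2,k,n-k\}$ and $s=\lceil M/6\rceil$. Then $M\ge3q\ge9$, and
\[
s+q+d\le\frac M6+\frac{3q}2+\frac12\le\frac M6+\frac M2+\frac M{18}\le\frac{3M}4 .
\]
In particular, Lemma~\ref{lem:average} applies. As $d(q+d)\le 3q^2/4\le q^2-d^2$, the bounds (\ref{eq:rho}) give $\rho^{-d}\le e^{4.5L}$ and $\rho^{q-d}\le e^{-L}$. Finally, since $L\ge1$,
\[
\sum_{i\ge1}\rho^{iq-d}\le\sum_{i\ge1}\rho^{i(q-d)}\le\frac{e^{-L}}{1-e^{-1}}\le1.6\,e^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
In the notation of Corollary~\ref{cor:linear}, we have $L=\max\{1,\delta^2n/\alpha\}$. Since $1/1000<e^{-6}$, the hypotheses give $\psi_k(P)\le e^{-6L}$ and $\psi_K(P)\ge e^{-L/100}$. If $\deg(P)<q/2$, then (\ref{eq:linear}) yields $e^{-L/100}\le2.6\,e^{-L}$. This is false, because $e^{0.99L}\ge e^{0.99}>2.6$.
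\end{proof}

The proof of the main lemma is now complete. The rest of the paper contains only supplements to it.

\subsection{Tightness of the Main Lemma}

The bound $q/2$ is within a factor of $2$ of the best possible, by a standard example. Comparing coefficients of $z^q$ in $(1+z)^{k+q}=(1+z)^k(1+z^q)$ shows that $\binom{k+q}q=\binom kq+1$ in $\F$. So the elementary symmetric polynomial of degree $q$, minus the constant $\binom kq$, is $0$ on $\{0,1\}^n_k$ and $1$ on $\{0,1\}^n_{k+q}$. For the tightness of the error parameter, see~\cite[Section 3.3]{Sri}.

When there are no errors, the argument loses nothing. Suppose that $k\ge q$, $\deg(P)<q$, and $P(a)\ne0$ for some $a$ of weight $k+q$. Leave $2q-1$ of the ones of $a$ free, and fix the other variables as in $a$. Lemma~\ref{lem:count} with $s=0$ and $d=q-1$ gives a non-zero of $P$ of weight $k$. This proves Lemma~\ref{lem:Hegedus}.

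\subsection{An extension to other gaps}\label{sec:extension}

Srinivasan~\cite[Section 3.4]{Sri} extends the lemma to arbitrary $q$ by repeating variables. We use the same reduction, which becomes shorter because (\ref{eq:linear}) is linear.

\begin{lemma}
Let $q=uq'$, where $q'$ is the largest power of $p$ dividing $q$. Let $200q<k<n-200q$ and $K\in\{k+q,k-q\}$, and put $\lambda=q^2/(u\min\{k,n-k\})$. If $P\in\F[x_1,\ldots,x_n]$ satisfies $\psi_k(P)\le\min\{e^{-1000\lambda},1/2000\}$ and $\psi_K(P)\ge e^{-\lambda/1000}$, then $\deg(P)\ge q'/2$.
\end{lemma}

\begin{proof}
Let $k'=\lfloor\min\{k,n-k\}/u\rfloor$. Then $k'\ge200q'$ and $\lambda\le (q')^2/k'\le2\lambda$. Form a list of length $n$ consisting of $u$ copies of each of $2k'$ new variables, $k-uk'$ ones, and $n-k-uk'$ zeros. Substitute it into $P$ in a uniformly random order. The resulting polynomial $\bm P'$ has degree at most $\deg(P)$, and
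\[
\mathbf E\,\psi_{k'}(\bm P')=\psi_k(P),\qquad \mathbf E\,\psi_{k'\pm q'}(\bm P')=\psi_{k\pm q}(P).
\]
Suppose that $\deg(P)<q'/2$. Applying Corollary~\ref{cor:linear} to $\bm P'$ and taking expectations shows that $P$ satisfies (\ref{eq:linear}) with $L=\max\{1,(q')^2/k'\}$. The hypotheses again give $\psi_k(P)\le e^{-6L}$ and $\psi_K(P)\ge e^{-L/100}$, and we reach the same contradiction as before.
\end{proof}

\section{Applications}\label{sec:apps}

The application to Galvin's problem in~\cite{Sri} invokes Lemma~\ref{lem:main}. Those to the coin problem and to probabilistic degree invoke~\cite[Lemma 3.2]{Sri}. The hypotheses of that lemma imply the ones below (with $q$ in place of its $t$), and its conclusion is $\deg(P)\ge q/25$. So the following corollary can be used in its place.

\begin{corollary}
Let $q$ be a power of $p$ with $10\sqrt n\le q\le n/16$. Put $\ell=q^2/n$ and $k=\lfloor n/2\rfloor-q$. If $P\in\F[x_1,\ldots,x_n]$ satisfies $\psi_k(P)\le e^{-2\ell}$ and $\psi_{k+q}(P)\ge e^{-\ell/2}$, then $\deg(P)>q/4$.
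\end{corollary}

\begin{proof}
Otherwise, apply Lemma~\ref{lem:average} with $d=\lfloor q/4\rfloor$ and $s=k-d$. Here $s\ge n/3$ and $s+q+d\le n/2$, so (\ref{eq:rho}) gives $\rho^{-d}\le e^{\ell}$ and $\rho^{q-d}\le e^{-\ell}$. Since $\ell\ge100$, we obtain $\psi_{k+q}(P)\le2.6\,e^{-\ell}<e^{-\ell/2}$, a contradiction.
\end{proof}

\end{document}
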